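# A short proof of Marstrand's density theorem in normed planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Nin and Merlo proved that Marstrand's density theorem holds for every norm on $\mathbb R^2$. We give a short, self-contained proof. Barycenters vanish because they form the gradient of a function that is constant on the support, and the support is then touched with a single cone.

**Keywords:** Marstrand's theorem, density, uniform measure, normed plane, barycenter.

**MSC (2020):** 28A75 (primary); 28A78, 46B20 (secondary).

## 1. Introduction

The density problem, which goes back to Besicovitch [1], asks what can be said about a measure $\mu$ for which $r^{-\alpha}\mu(B(x,r))$ has a positive and finite limit, as $r\to0$, at almost every point. For Euclidean balls, Marstrand [6] showed that $\alpha$ is an integer, and Preiss [8] that $\mu$ is rectifiable. Kirchheim and Preiss [4] later derived Marstrand's theorem from the analyticity of supports of uniformly distributed measures. All these arguments use the special form of the Euclidean ball.

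When the unit ball is a polytope, Lorent [5] proved integrality in the range $\alpha\le2$. Del Nin and Merlo [3] then settled the planar case for all norms.

**Theorem 1.1 (Del Nin–Merlo).** *Fix a norm on $\mathbb R^2$, with balls $B(x,r)$, and a number $\alpha\ge0$. If a non-zero Borel measure $\mu$ on $\mathbb R^2$ satisfies*
$$0<\lim_{r\to0}\frac{\mu(B(x,r))}{r^\alpha}<\infty\qquad\text{for $\mu$-almost every }x,$$
*then $\alpha\in\{0,1,2\}$.*

The purpose of this note is to simplify the proof in [3], which is the only earlier one known to us.

### 1.1 The earlier strategy

Blowing up at a typical point produces a uniform measure, and elementary counting leaves only the range $1<\alpha<2$ to exclude. In the Euclidean proof one next touches the support with a disc and blows up at the contact point. This gives a measure living in a half-plane, which is incompatible with the vanishing of its barycenters.

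For a general norm, Del Nin and Merlo introduce *nonlinear barycenters*, which are averages of the gradient of the squared norm. They show that these vanish for tangent measures, using a quadratic estimate for a polarization of the norm, a Taylor expansion and a diagonal argument [3, Section 3].

Flat edges of the unit ball prevent an immediate conclusion. They therefore construct two directions of strict monotonicity and touch the support with parallelograms adapted to them. Contact along a side and contact at a vertex are treated separately. The second case requires a Lipschitz graph inside the support, a density argument along a line and several more blow-ups [3, Sections 4–5].

### 1.2 The simplified strategy

We keep three ideas of [3]: averaging the gradient of the norm, choosing coordinates in which one partial derivative of the norm has a sign on a half-plane [3, Lemma 4.4], and using that sign to exclude the support from a cone [3, Lemma 4.2]. Two observations replace the rest.

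*The barycenter is a gradient.* For a uniform measure, the function
$$F(x)=\int e^{-\|z-x\|}\,d\mu(z)$$
is constant on the support. Radial integrals of this kind were used by Kirchheim and Preiss [4], who relied on their analyticity. Here $C^1$ regularity is enough, and it holds for every norm when $\alpha>1$. Since such a measure gives no mass to $C^1$ arcs, the implicit function theorem forces $\nabla F=0$ at *every* point of the support. No decay estimate or blow-up is needed for this.

*Any half-plane will do.* To each half-plane we attach an open convex cone $C$ such that, at every point $x$ of the support, if $x-C$ misses the support then so does $x+C$. For a measure in the half-plane, we apply this first at the origin, and then at a lowest point of the support in a translate of $-\overline C$. It follows that the whole support lies in a Lipschitz graph, which is impossible. The choice of an extremal point in a cone is a familiar device, as in Bishop and Phelps [2].

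### 1.3 Remarks

Because no direction is preferred, the classical touching disc suffices, and the proof uses two blow-ups in total. No result of [3] is assumed. The cone $C$ comes from the set of minimizers of a convex function of one variable. This is specific to the plane, and we make no claim in higher dimensions.

### 1.4 Plan of the paper

Section 2 contains standard material, with proofs for an arbitrary norm. The two observations above are proved in Sections 3 and 4, and Section 5 deduces Theorem 1.1.

## 2. Preliminaries

### 2.1 Norms

We write $N(z)=\|z\|$ for the given norm and $|z|$ for the Euclidean one. The balls $B(x,r)$ are closed; open balls give the same limit in Theorem 1.1.

In any linear coordinates, the function $f(t):=N(1,t)$ is convex. Hence $f'$ exists outside a countable set and is continuous relative to its domain. The complement of
$$\Omega:=\{z:\ z_1\ne0\text{ and }f'(z_2/z_1)\text{ exists}\}$$
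is therefore a countable union of lines. Since $N(z)=|z_1|f(z_2/z_1)$ for $z_1\neq0$, the norm is differentiable at each $z\in\Omega$, with
$$\nabla N(z)=\operatorname{sgn}(z_1)\,\big(f(t)-tf'(t),\ f'(t)\big),\qquad t=z_2/z_1. \tag{1}$$
Thus $\nabla N$ is odd and continuous on $\Omega$. It is bounded because $N$ is Lipschitz.

### 2.2 Uniform and tangent measures

**Definition 2.1 (Uniform measures).** Let $\alpha>0$. A non-zero Radon measure $\mu$ on $\mathbb R^2$ is *$\alpha$-uniform* if $\mu(B(x,r))=r^\alpha$ for all $x\in\operatorname{supp}\mu$ and $r>0$.

**Lemma 2.2 (Counting balls).** *If $\mu$ is $\alpha$-uniform, then $1\le\alpha\le2$. If $\alpha>1$, every Lipschitz curve is $\mu$-null. If $\alpha<2$, then $\operatorname{supp}\mu\ne\mathbb R^2$.*

*Proof.* In each estimate below we let $r\to0$. As $\mu$ has no atoms, its support contains points $x,y$ with $d:=\|x-y\|>0$. The inclusion $B(y,r)\subset B(x,d+r)\setminus B(x,d-2r)$ gives
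$$r^\alpha\le(d+r)^\alpha-(d-2r)^\alpha=O(r),$$
so $\alpha\ge1$.

Any ball of radius $r$, whatever its center, has measure at most $(2r)^\alpha$. A unit ball is covered by $O(r^{-2})$ such balls, so $\alpha\le2$. A compact Lipschitz arc is covered by $O(r^{-1})$ of them, so it is null if $\alpha>1$.

Finally, $B(0,1)$ contains at least $cr^{-2}$ disjoint balls of radius $r$, with $c>0$ fixed. If the support is $\mathbb R^2$, this gives $cr^{\alpha-2}\le1$, so $\alpha\ge2$. ∎

We use two textbook facts [7, Theorems 1.23, 1.24 and Corollary 2.14].

* *Compactness.* A sequence of Radon measures that is bounded on each compact set has a weak-\* convergent subsequence $\mu_k\rightharpoonup\nu$. Moreover, $\nu(U)\le\liminf\mu_k(U)$ for open $U$, and $\nu(K)\ge\limsup\mu_k(K)$ for compact $K$.
* *Density points.* If $\mu$ is Radon and $E$ is Borel, then $\mu(D(a,r)\setminus E)/\mu(D(a,r))\to0$ as $r\to0$ for $\mu$-almost every $a\in E$. Here $D(a,r)$ is the Euclidean disc.

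The next lemma is the usual construction of uniform tangent measures [8], in a form that covers both of our blow-ups.

**Lemma 2.3 (Blow-up).** *Let $\alpha>0$, let $\mu$ be a Radon measure and let $E$ be a closed set. Suppose that, as $r\to0$, the ratio $r^{-\alpha}\mu(B(x,r))$ converges uniformly on $E$ to a continuous function $\theta:E\to(0,\infty)$. Let $a\in E$ satisfy $\mu(B(a,r)\setminus E)=o(r^\alpha)$.*

*Then there are radii $r_k\to0$ and an $\alpha$-uniform measure $\nu$ with $0\in\operatorname{supp}\nu$, such that each $y\in\operatorname{supp}\nu$ is a limit of points $y_k\in E_k:=(E-a)/r_k$.*

*Proof.* Take $r_k\to0$ and set
$$\mu_k(A):=\frac{\mu(a+r_kA)}{\theta(a)\,r_k^\alpha}.$$
Then $\mu_k(B(0,s))\to s^\alpha$ for every $s>0$. Along a subsequence, $\mu_k\rightharpoonup\nu$ with $\nu(B(0,s))\ge s^\alpha$, so $0\in\operatorname{supp}\nu$.

Let $y\in\operatorname{supp}\nu$. For every bounded open $U\ni y$ we have $\liminf\mu_k(U)>0$ and $\mu_k(U\setminus E_k)\to0$, so $U$ meets $E_k$ for all large $k$. Hence there are $y_k\in E_k$ with $y_k\to y$. The points $a+r_ky_k$ lie in $E$ and tend to $a$, so the hypotheses give $\mu_k(B(y_k,s))\to s^\alpha$ for every $s>0$.

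For $0<\delta<s$ and large $k$, we have $B(y_k,s-\delta)\subset B(y,s)$ and $B(y,s+\delta/2)\subset B(y_k,s+\delta)$. Therefore
$$(s-\delta)^\alpha\le\nu(B(y,s))\le(s+\delta)^\alpha,$$
and we let $\delta\to0$. ∎

## 3. Barycenters

In this section and the next, $\mu$ is an $\alpha$-uniform measure with $\alpha>1$, and $S$ is its support. Lines are $\mu$-null by Lemma 2.2. Hence, for every fixed $x\in\mathbb R^2$,
$$z-x\in\Omega\qquad\text{for $\mu$-almost every }z. \tag{2}$$
We can thus define a weighted version of the nonlinear barycenter of [3]:
$$b(x):=\int e^{-N(z-x)}\,\nabla N(z-x)\,d\mu(z).$$
The integral converges because $\mu(B(x,r))\le(2r)^\alpha$.

**Proposition 3.1 (Vanishing barycenters).** *We have $b(x)=0$ for every $x\in S$.*

*Proof.* By uniformity, the function
$$F(x):=\int e^{-N(z-x)}\,d\mu(z)=\int_0^\infty e^{-r}\mu(B(x,r))\,dr$$
is constant on $S$.

On any fixed ball, the Lipschitz constant of $x\mapsto e^{-N(z-x)}$ is at most a constant multiple of $e^{-N(z)}$, which is $\mu$-integrable. By (2) and dominated convergence, $F$ is differentiable everywhere and $\nabla F=b$. If $x_j\to x$, then for almost every $z$ the point $z-x$ and all the points $z-x_j$ lie in $\Omega$, where $\nabla N$ is continuous. Dominated convergence gives $b(x_j)\to b(x)$. Thus $F$ is $C^1$.

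Suppose that $b(x)\ne0$ for some $x\in S$. By the implicit function theorem, the level set of $F$ containing $S$ is a $C^1$ arc near $x$. By Lemma 2.2, a neighborhood of $x$ is then $\mu$-null, contradicting $x\in S$. ∎

## 4. Touching point argument

Let $H$ be a closed half-plane with $0\in\partial H$. Choose $u\in\partial H$ with $N(u)=1$, and a supporting line $u+\mathbb Rv$ of the unit ball at $u$. This line misses the origin, so we can take $v$ in the interior of $H$. We use the coordinates given by the basis $(u,v)$, in which
$$H=\{z_2\ge0\},\qquad f(t)=N(u+tv)\ge f(0)=1.$$
The minimizers of $f$ form a compact interval $[t_-,t_+]$ containing $0$. Define
$$C:=\{z:\ z_2>t_-z_1\ \text{ and }\ z_2>t_+z_1\}.$$
This is an open convex cone contained in $\{z_2>0\}$, and $\overline C+C\subset C$.

For $z\in\Omega$, formula (1) gives
$$\begin{cases}\partial_2N(z)>0&\text{if }z\in C,\\ \partial_2N(z)<0&\text{if }z\in-C,\\ \nabla N(z)=(\operatorname{sgn}z_1,\,0)&\text{otherwise.}\end{cases} \tag{3}$$
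Indeed, for $z_1>0$ and $t=z_2/z_1$, the three cases are $t>t_+$, $t<t_-$ and $t\in[t_-,t_+]$. For $z_1<0$, use that $\nabla N$ is odd.

**Lemma 4.1 (Opposite cones).** *If $x\in S$ and $x-C$ misses $S$, then $x+C$ misses $S$.*

*Proof.* By (2) and (3), the function $z\mapsto\partial_2N(z-x)$ is non-negative $\mu$-almost everywhere, and positive $\mu$-almost everywhere on $x+C$. The second component of $b(x)$ vanishes, so $\mu(x+C)=0$. Since $x+C$ is open, it misses $S$. ∎

**Proposition 4.2 (No supporting half-plane).** *It is impossible that $0\in S\subset H$.*

*Proof.* Assume that $0\in S\subset H$.

*Step 1: $t_-<0<t_+$.* The cone $-C$ lies outside $H$, so it misses $S$. By Lemma 4.1, so does $C$. In view of (3), the first component of the identity $b(0)=0$ reads
$$\int e^{-N(z)}\operatorname{sgn}(z_1)\,d\mu(z)=0.$$
The axes are null and $\mu\ne0$, so $S$ meets both open upper quadrants. If $t_+=0$, then $C$ contains the right one, and if $t_-=0$, it contains the left one. Since $C$ misses $S$, we conclude that $\varepsilon:=\min(t_+,-t_-)>0$.

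*Step 2: $p+C$ misses $S$ for every $p\in S$.* The closed set $K:=S\cap(p-\overline C)$ contains $p$. It is compact, because its points satisfy
$$0\le z_2\le p_2-\varepsilon|z_1-p_1|.$$
Choose $x\in K$ with the smallest second coordinate. All points of $x-C$ belong to $p-\overline C$ and are strictly lower than $x$, so none of them is in $S$. By Lemma 4.1, $x+C$ misses $S$. Since $p\in x+\overline C$, we have $p+C\subset x+C$, which proves the claim.

By Step 2, for all $p,q\in S$ neither $q-p$ nor $p-q$ belongs to $C$. Hence
$$|q_2-p_2|\le\max(t_+,-t_-)\,|q_1-p_1|.$$
So $S$ lies in a Lipschitz graph, and Lemma 2.2 gives $\mu=0$, a contradiction. ∎

## 5. Proof of Marstrand's theorem

Let $\mu$ be as in Theorem 1.1, and suppose that $\alpha\notin\{0,1,2\}$.

**(i) A uniform measure.** Restrict $\mu$ to a small open ball about a point of positive finite density. This preserves the hypothesis and makes $\mu$ finite and non-zero, hence Radon. Let $\theta$ be its density.

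By the theorems of Lusin and Egorov, there is a compact set $E$ of positive measure on which $\theta$ is positive, finite and continuous, and on which $j^\alpha\mu(B(x,1/j))\to\theta(x)$ uniformly as the integer $j$ tends to infinity. Since $\mu(B(x,r))$ is monotone in $r$, also $r^{-\alpha}\mu(B(x,r))\to\theta(x)$ uniformly on $E$ as $r\to0$.

Let $a\in E$ be a density point of $E$. As $\theta(a)<\infty$ and $N$ is equivalent to the Euclidean norm, $\mu(B(a,r)\setminus E)=o(r^\alpha)$. Lemma 2.3 now provides an $\alpha$-uniform measure $\nu$. By Lemma 2.2, we have $1<\alpha<2$ and $\operatorname{supp}\nu\ne\mathbb R^2$.

**(ii) A uniform measure in a half-plane.** Take $c\notin\operatorname{supp}\nu$, let $w\in\operatorname{supp}\nu$ be a point nearest to $c$ in the Euclidean distance, and put $e:=w-c\ne0$. Apply Lemma 2.3 to $\nu$ at $w$, with $E=\operatorname{supp}\nu$ and $\theta=1$. We obtain an $\alpha$-uniform measure $\eta$ with $0\in\operatorname{supp}\eta$.

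Each $y\in\operatorname{supp}\eta$ is a limit of points $y_k$ with $w+r_ky_k\in\operatorname{supp}\nu$. By the choice of $w$, we have $|e+r_ky_k|^2\ge|e|^2$, that is, $2\,e\cdot y_k\ge-r_k|y_k|^2$. In the limit,
$$0\in\operatorname{supp}\eta\subset\{y:\ e\cdot y\ge0\}.$$
This contradicts Proposition 4.2 and proves Theorem 1.1. ∎
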